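# Classification of autoparallel families of quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** A family of probability distributions has an efficient estimator exactly when it is an exponential family in its expectation parameters. Geometrically, exponential families are the autoparallel submanifolds of a flat connection.

Every monotone metric on the space of density matrices defines an analogous connection, which usually has torsion. For the Bures metric, Nagaoka and Fujiwara showed that the autoparallel submanifolds are the models in which each parameter has an efficient estimator. They raised the problem of finding these submanifolds.

We solve this problem. The answer is a list of symmetric spaces, indexed by a Lie triple system of Hermitian matrices and a positive matrix commuting with its commutators. We also determine the possible spaces of scores for every regular monotone metric, and the autoparallel foliations with a fixed space of scores for every monotone metric. Finally, we prove that the Ciaglia–Di Nocera list of metrics associated with Lie group actions is complete.

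## 0. Introduction

**0.1.** Let $p_\xi$, $\xi=(\xi^1,\dots,\xi^d)$, be a family of positive probability distributions on a finite set. An unbiased estimator of $\xi$ is called *efficient* if it attains the Cramér–Rao bound at every point. Such an estimator exists if and only if
$$
p_\xi=\exp\Big(C+\sum_i\theta_i(\xi)F^i-\psi(\xi)\Big)\tag{1}
$$
and $\xi^i$ is the expectation of $F^i$. The families (1) are the autoparallel submanifolds of the exponential connection on the simplex [AN].

In quantum statistics, distributions are replaced by positive $n\times n$ matrices of trace one. The Cramér–Rao bound is replaced by Helstrom's bound [He], which is given by the Bures metric (also called the SLD metric). By [AN, Theorem 7.6], this bound is attained for all parameters by one measurement exactly for the families
$$
\rho_A=\frac{e^A\sigma e^A}{\operatorname{tr}(e^A\sigma e^A)},\qquad A\in\mathfrak p,\tag{2}
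$$
in their expectation parameters. Here $\sigma>0$, and $\mathfrak p$ is a space of *commuting* Hermitian matrices.

**0.2.** The Bures metric also has an exponential connection. The families (2) are autoparallel for it, but they are not the only ones. Nagaoka and Fujiwara [NF] proved that a model is autoparallel if and only if, in suitable coordinates, each parameter has its own efficient estimator. These estimators need not be compatible, so this is the noncommutative counterpart of (1).

Because the connection has torsion, a subspace of a tangent space is usually not tangent to any autoparallel submanifold of the same dimension. Nagaoka and Fujiwara raised the problem of deciding when autoparallel submanifolds exist, and with it the problem of deciding which parallel distributions are integrable. They settled the case $n=2$, where all of them are integrable, and left the general picture open.

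A related question concerns the other monotone metrics, classified by Petz [P]. Ciaglia [C] observed that for three of them the gradients of expectation values, together with the generators of unitary conjugation, span a Lie algebra. Ciaglia and Di Nocera extended these examples to a one-parameter family of metrics $f_\kappa$, $0\le\kappa\le1$. They showed that there are no others for $n=2$, and left open whether the same holds for all $n$ [CD1], [CD2].

We address two problems.

1. Find all monotone metrics for which these gradients generate a finite-dimensional Lie algebra.
2. Find all autoparallel families for these metrics, and in particular for the Bures metric.

**0.3.** Chapters 1 and 2 treat the first problem. We compute the torsion of the exponential connection for an arbitrary monotone metric. Its coefficients are the components of the classical dynamical Yang–Baxter expression of a function determined by the metric. We deduce that the gradients generate a finite-dimensional Lie algebra only for the metrics $f_\kappa$ (Theorem 2.1). No assumption on the shape of this algebra is needed.

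**0.4.** Chapter 3 treats the second problem and contains the main results.

For the Bures metric, the autoparallel families are the open subsets of the families (2) in which
$$
[[\mathfrak p,\mathfrak p],\mathfrak p]\subset\mathfrak p,\qquad [[\mathfrak p,\mathfrak p],\sigma]=0.\tag{3}
$$
There is a similar answer for every $f_\kappa$ with $\kappa>0$ (Theorem 3.3). Each of the full families is a product of a Euclidean space and a symmetric space of noncompact type, and every such product occurs.

The first condition in (3) is necessary and sufficient for the existence of an autoparallel family with space of scores $\mathfrak p$, for every regular monotone metric (Theorem 3.2). The integrable parallel distributions are listed for all monotone metrics (Theorem 3.4). For the Bures metric and $n\ge3$, the only proper ones come from commuting matrices.

**0.5.** Chapter 4 gives two applications. One is the description of the quantum models in which each parameter has an efficient estimator. The other concerns gradient descent for matrix factorization. We extend the minimal nuclear norm theorem of [GWBNS] from commuting measurements to Lie triple systems. We also show that these are exactly the measurements for which the outcome is independent of the path.

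## 1. The exponential connection and its torsion

### 1.1. Monotone metrics

Fix $n\ge2$. Let $\mathcal H$ be the real space of Hermitian $n\times n$ matrices with the form $\operatorname{tr}AB$. Let $\mathcal P\subset\mathcal H$ be the cone of positive definite matrices, and $\mathcal S=\{\rho\in\mathcal P:\operatorname{tr}\rho=1\}$.

Let $f:(0,\infty)\to(0,\infty)$ be an operator monotone function with $f(1)=1$ and $f(t)=tf(1/t)$. Such a function is real analytic, nondecreasing and concave. These are the only consequences of operator monotonicity that we use. The function $f$ is called *regular* if $f(0):=\lim_{t\to0}f(t)$ is positive.

Let $\rho\in\mathcal P$ have eigenvalues $\lambda_i=e^{x_i}$. In an orthonormal eigenbasis of $\rho$, define an operator $J_\rho$ on $\mathcal H$ by
$$
(J_\rho A)_{ij}=m_{ij}A_{ij},\qquad m_{ij}=\lambda_jf(\lambda_i/\lambda_j).
$$
We have $J_\rho A=f(\Delta_\rho)(A\rho)$, where $\Delta_\rho A=\rho A\rho^{-1}$. Hence $J_\rho$ is analytic in $\rho$.

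The formula $\langle U,V\rangle_\rho=\operatorname{tr}(UJ_\rho^{-1}V)$ defines a Riemannian metric on $\mathcal S$. By [P], these are, up to a constant factor, the metrics that contract under quantum channels. They are called the *monotone metrics*.

**Example.** Set
$$
f_\kappa(t)=\frac\kappa2\,(t-1)\,\frac{t^\kappa+1}{t^\kappa-1}\quad(0<\kappa\le1),\qquad f_0(t)=\frac{t-1}{\log t}.\tag{1.1}
$$
These functions are operator monotone [CD2], and $f_\kappa(0)=\kappa/2$. The values $\kappa=1,\frac12,0$ give the Bures, Wigner–Yanase and Bogoliubov–Kubo–Mori metrics.

### 1.2. Autoparallel families

For $A\in\mathcal H$, the gradient of the function $\operatorname{tr}\rho A$ on $\mathcal S$ is
$$
Y_A(\rho)=J_\rho A-(\operatorname{tr}\rho A)\,\rho .
$$
It is the image of the field $\hat Y_A(\rho)=J_\rho A$ on $\mathcal P$ under the projection $\rho\mapsto\rho/\operatorname{tr}\rho$. The map $A\mapsto Y_A(\rho)$ is an isomorphism $\mathcal H/\mathbb R1\to T_\rho\mathcal S$.

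The *exponential connection* is the connection for which all $Y_A$ are parallel. It is dual to the flat connection of the affine space containing $\mathcal S$. Its autoparallel submanifolds can be described as follows [NF, §§2–3].

**Definition.** A connected smooth submanifold $M\subset\mathcal S$ is an *autoparallel family* if there is a subspace $\mathfrak p\subset\mathcal H$ containing $1$ such that
$$
T_\rho M=\{Y_A(\rho):A\in\mathfrak p\}\quad\text{for all }\rho\in M .
$$
The space $\mathfrak p$ is called the *score space* of $M$.

### 1.3. The functions $\varphi$, $z$ and $Z$

Set
$$
\varphi(x)=\frac{f(e^x)}{e^x-1},\qquad x_{ij}=x_i-x_j,\qquad\varphi_{ij}=\varphi(x_{ij}).
$$
Then $m_{ij}=(\lambda_i-\lambda_j)\varphi_{ij}$ for $x_i\ne x_j$. The function $\varphi$ is odd, and positive for $x>0$. The functions $\chi(x)=\varphi(x)-1/x$ and $1/\varphi(x)$ are analytic on $\mathbb R$, and the second vanishes at $0$. Define
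$$
z(x)=\varphi'(x)+\varphi(x)^2,\qquad
Z(x_1,x_2,x_3)=\varphi_{12}\varphi_{13}+\varphi_{21}\varphi_{23}+\varphi_{31}\varphi_{32}.\tag{1.2}
$$

**Lemma 1.1.**

1. *The function $Z$ extends to a bounded symmetric analytic function on $\mathbb R^3$. The function $z$ is even and analytic, and $Z(x_1,x_1,x_2)=Z(x_1,x_2,x_2)=z(x_{12})$.*
2. *We have $|\varphi|\ge f(0)$. As $x\to\pm\infty$, $\varphi(x)\to\pm f(0)$ and $z(x)\to f(0)^2$.*

*Proof.* Let $x<0$ and $t=e^x$. Then $-\varphi(x)=f(t)/(1-t)$. This is at least $f(0)$ and tends to $f(0)$ as $t\to0$. By concavity $0\le tf'(t)\le f(t)-f(0)$, so $\varphi'(x)\to0$. Since $\varphi$ is odd, this proves part 2. It also shows that $\chi$ and $\chi'$ are bounded.

Substitute $\varphi=1/x+\chi$ into (1.2). The terms without $\chi$ cancel, and
$$
Z=\sum_{\text{cyclic}}\Big(\frac{\chi(x_{13})-\chi(x_{23})}{x_{13}-x_{23}}+\chi(x_{12})\chi(x_{13})\Big).
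$$
This is analytic and bounded. Finally, $Z=\varphi_{12}(\varphi_{13}-\varphi_{23})+\varphi_{13}\varphi_{23}$ tends to $z(x_{13})$ as $x_2\to x_1$. $\square$

**Lemma 1.2.** *The function $z$ is constant if and only if $f=f_\kappa$ for some $\kappa\in[0,1]$. In this case $z=Z=\kappa^2/4$.*

*Proof.* Let $z=c$. The function $\psi=1/\varphi$ is defined on all of $\mathbb R$ and satisfies $\psi'=1-c\psi^2$, $\psi(0)=0$. For $c<0$ the solution blows up. So $c=\kappa^2/4$ with $\kappa\ge0$, and
$$
\varphi(x)=\frac\kappa2\coth\frac{\kappa x}2\quad(\kappa>0),\qquad\varphi(x)=\frac1x\quad(\kappa=0).\tag{1.3}
$$
This is (1.1). The symmetry of $f$ gives $f'(1)=\frac12$, so $f(t)\le(1+t)/2$ by concavity. Hence $\kappa=2f(0)\le1$.

Conversely, for the functions (1.3) the equality $Z=\kappa^2/4$ is the addition formula for $\coth$, or its limit as $\kappa\to0$. $\square$

**Remark.** Let $r(x)=\sum_{i\ne j}\varphi(x_{ij})E_{ij}\otimes E_{ji}$, and let $\Omega$ be the Casimir element of $\mathfrak{gl}_n$. The equations $z=\kappa^2/4$ and $Z=\kappa^2/4$ are the components of the classical dynamical Yang–Baxter equation for $r+\frac\kappa2\Omega$. This form of the equation, and its solution by (1.3), are due to Etingof and Varchenko [EV, §§3.5–3.6].

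### 1.4. The torsion

We write $[\![U,V]\!]=D_UV-D_VU$ for the bracket of vector fields, and $[A,B]$ for the commutator of matrices. For $A,B\in\mathcal H$ define, in an orthonormal eigenbasis of $\rho$,
$$
Z_\rho(A,B)_{ij}=\sum_kZ(x_i,x_k,x_j)\,(A_{ik}B_{kj}-B_{ik}A_{kj}),\qquad
T_\rho(A,B)_{ij}=\frac{Z_\rho(A,B)_{ij}}{\varphi_{ij}}.\tag{1.4}
$$
The matrix $T_\rho(A,B)$ is Hermitian, and its entries with $x_i=x_j$ are zero. It does not change when $\rho$ is rescaled.

**Proposition 1.3.** *For every monotone metric,*
$$
[\![\hat Y_A,\hat Y_B]\!](\rho)=[\rho,Z_\rho(A,B)]=J_\rho T_\rho(A,B).\tag{1.5}
$$
*On $\mathcal S$, the bracket $[\![Y_A,Y_B]\!]$ is given by the same formula.*

*Proof.* By continuity we may assume that $\rho$ is diagonal with distinct eigenvalues. Then $J_\rho A$ is the sum of the diagonal vector $\delta x_i=A_{ii}$ and the vector $[C,\rho]$, where $C_{ij}=-\varphi_{ij}A_{ij}$ for $i\ne j$ and $C_{ii}=0$.

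As in [EV, Lemma 3.15], equivariance turns the derivative along a conjugacy class into a commutator. Namely, $J_{u\rho u^*}B=uJ_\rho(u^*Bu)u^*$ for unitary $u$. So the derivative of $J_\rho B$ along $[C,\rho]$ is $[C,J_\rho B]-J_\rho[C,B]$. Its $(i,j)$ entry is
$$
\sum_{k\ne i}\varphi_{ik}(m_{ij}-m_{kj})A_{ik}B_{kj}+\sum_{k\ne j}\varphi_{kj}(m_{ik}-m_{ij})B_{ik}A_{kj}.
$$
The two coefficients extend continuously to all $(x_i,x_k,x_j)$. At $x_k=x_i$ the first equals the derivative of $m_{ij}$ in its first variable $x_i$. At $x_k=x_j$ the second equals the derivative in its second variable $x_j$. Thus the derivative along the diagonal vector supplies exactly the two omitted terms.

Now antisymmetrize in $A$ and $B$. The coefficient of $A_{ik}B_{kj}-B_{ik}A_{kj}$ is
$$
\varphi_{ik}(m_{ij}-m_{kj})-\varphi_{kj}(m_{ik}-m_{ij})
=(\lambda_i-\lambda_j)(\varphi_{ij}\varphi_{ik}+\varphi_{ij}\varphi_{kj}-\varphi_{ik}\varphi_{kj}).
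$$
The right side is $(\lambda_i-\lambda_j)Z(x_i,x_k,x_j)$, which proves (1.5). The vector (1.5) has trace zero, so at points of $\mathcal S$ it equals its own projection. $\square$

For the Bures metric, (1.5) is the known formula $\frac14[\rho,[A,B]]$. Together with Lemma 1.2, it also recovers the known fact that the torsion vanishes only for $f_0$ [AN, Chapter 7].

**Corollary 1.4.** *Let $M$ be an autoparallel family with score space $\mathfrak p$, and let $A,B\in\mathfrak p$. The integral curve $\rho(t)$ of $\hat Y_A$ through a point of $M$ exists and is analytic for all $t\in\mathbb R$. Moreover, $T_{\rho(t)}(A,B)\in\mathfrak p$ for all $t$.*

*Proof.* Along the curve, $(\operatorname{tr}\rho)'=\operatorname{tr}\rho A$ and $(\log\det\rho)'=\operatorname{tr}A$. So on a bounded time interval the curve stays in a compact subset of $\mathcal P$. Hence it exists for all $t$. It is analytic because $\hat Y_A$ is.

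For small $t$ the projection of $\rho(t)$ lies in $M$. The fields $Y_A,Y_B$ are tangent to $M$, hence so is their bracket. Thus $T_{\rho(t)}(A,B)\in\mathfrak p$ for small $t$. By (1.5) this matrix is analytic in $t$, so the inclusion holds for all $t$. $\square$

## 2. Classification of metrics with a finite-dimensional algebra of gradients

### 2.1. Statement of the result

For a skew-Hermitian matrix $C$, let $X_C(\rho)=[\rho,C]$. These fields generate unitary conjugation.

**Theorem 2.1.** *For any $n\ge2$, the following conditions on a monotone metric are equivalent.*

1. *The fields $Y_A$, $A\in\mathcal H$, generate a finite-dimensional Lie algebra.*
2. *The span of all fields $Y_A$ and $X_C$ is closed under the bracket.*
3. *$f=f_\kappa$ for some $\kappa\in[0,1]$.*

The implication $3\Rightarrow2$ is proved in [CD2], and $2\Rightarrow3$ is proved for $n=2$ in [CD1].

### 2.2. Proof of Theorem 2.1

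Let $f=f_\kappa$. Equivariance, Lemma 1.2 and Proposition 1.3 give
$$
[\![X_C,X_{C'}]\!]=X_{[C,C']},\qquad[\![X_C,Y_A]\!]=Y_{[C,A]},\qquad[\![Y_A,Y_B]\!]=\frac{\kappa^2}4X_{[A,B]}.\tag{2.1}
$$
So 3 implies 2, and 2 clearly implies 1.

Assume 1. Take
$$
A=E_{12}+E_{21},\qquad B=-iE_{12}+iE_{21},\qquad W=[\![Y_A,Y_B]\!],\qquad F=\tfrac12\operatorname{tr}\rho^2 .
$$
By (1.5), $W$ is tangent to conjugacy classes, so $WF=0$ on $\mathcal S$. Put $u=(Y_A-iY_B)F$. Then
$$
\big((\operatorname{ad}W)^k(Y_A-iY_B)\big)F=W^ku,\qquad k\ge0.\tag{2.2}
$$

Let $N$ be the set of states that are block diagonal for $\mathbb C^2\oplus\mathbb C^{n-2}$ and whose $2\times2$ block is not scalar. For $\rho\in N$, let $e^x$, $x>0$, be the ratio of the eigenvalues of this block. By (1.5) and Lemma 1.1,
$$
W(\rho)=2i\,z(x)\,[\rho,E_{11}-E_{22}],\qquad\rho\in N.
$$
Thus $W$ is tangent to $N$, preserves the spectra of both blocks, and satisfies $W\rho_{12}=-4iz(x)\rho_{12}$ there.

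We have $Y_AF=\operatorname{tr}(\rho^2A)-\operatorname{tr}(\rho A)\operatorname{tr}\rho^2$, and similarly for $B$. Hence on $N$
$$
u=2\rho_{12}\,(\rho_{11}+\rho_{22}-\operatorname{tr}\rho^2),\qquad W^ku=(-4iz(x))^ku .
$$
By condition 1 and (2.2), there is a nonzero polynomial $q$ with $q(-4iz(x))\,u=0$ on $N$.

For each $x>0$ there is a point of $N$ with this value of $x$ and with $u\ne0$. It suffices to take $\rho_{12}\ne0$ and $\rho_{11}+\rho_{22}$ close enough to $1$. Therefore $z$ takes finitely many values, so it is constant. Lemma 1.2 now gives condition 3. $\square$

## 3. Classification of autoparallel families

### 3.1. Lie triple systems

A subspace $\mathfrak p\subset\mathcal H$ is a *Lie triple system* if $[[\mathfrak p,\mathfrak p],\mathfrak p]\subset\mathfrak p$. It is enough to require
$$
(\operatorname{ad}A)^2\mathfrak p\subset\mathfrak p\quad\text{for all }A\in\mathfrak p.\tag{3.1}
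$$
Indeed, (3.1) implies that $[A,[B,C]]$ modulo $\mathfrak p$ is totally antisymmetric in $A,B,C\in\mathfrak p$. It then vanishes by the Jacobi identity.

Let $\mathfrak p$ be a Lie triple system, and $\mathfrak k=[\mathfrak p,\mathfrak p]$ the span of its commutators. Then $\mathfrak k$ and $\mathfrak g=\mathfrak k\oplus\mathfrak p$ are real Lie algebras. Let $K\subset G\subset GL_n(\mathbb C)$ be the corresponding connected subgroups. The group $G$ acts on $\mathcal P$ by $g\cdot\omega=g\omega g^*$. The following facts are classical; compare [Mo].

**Lemma 3.1.** *The group $K$ is compact, and $(A,k)\mapsto e^Ak$ is a diffeomorphism $\mathfrak p\times K\to G$. The orbits of $G$ in $\mathcal P$ are closed submanifolds, and the stabilizers are compact. Every element of $\mathfrak p$ is conjugate under $K$ into a given maximal commutative subspace $\mathfrak a\subset\mathfrak p$.*

*Proof.* Since $\mathfrak g$ is stable under $X\mapsto X^*$, it is reductive. Its center is also stable. The center meets $\mathfrak k\subset[\mathfrak g,\mathfrak g]$ trivially, so it lies in $\mathfrak p$. The first and last statements therefore reduce to the Cartan decomposition of the linear semisimple group with Lie algebra $[\mathfrak g,\mathfrak g]$ [Kn, Theorems 6.31 and 6.51].

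By polar decomposition, $G=e^{\mathfrak p}K$ is closed in $GL_n(\mathbb C)$. The latter group acts properly on $\mathcal P$, hence so does $G$. This gives the statement about orbits. $\square$

### 3.2. Classification of score spaces

**Theorem 3.2.**

1. *Let $\mathfrak p$ be a Lie triple system containing $1$. Then $E(\mathfrak p)=\{e^A/\operatorname{tr}e^A:A\in\mathfrak p\}$ is an autoparallel family with score space $\mathfrak p$, for every monotone metric.*
2. *If $f$ is regular, then the score space of every autoparallel family is a Lie triple system.*
3. *If $f\ne f_0$, then every autoparallel family containing the state $1/n$ is an open subset of one of the families $E(\mathfrak p)$ of part 1.*

The proof is given in Section 3.5.

### 3.3. Classification of autoparallel families for the metrics $f_\kappa$

**Definition.** A pair $(\mathfrak p,\sigma)$ is *admissible* if $\mathfrak p\subset\mathcal H$ is a Lie triple system containing $1$, and $\sigma\in\mathcal P$ commutes with $[\mathfrak p,\mathfrak p]$. It is *normalized* if $\operatorname{tr}\sigma A=\operatorname{tr}A$ for all $A\in\mathfrak p$.

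For an admissible pair and $0<\kappa\le1$, set
$$
M(\mathfrak p,\sigma)=\{\rho_A:A\in\mathfrak p\},\qquad
\rho_A=\frac{(e^A\sigma e^A)^{1/\kappa}}{\operatorname{tr}\,(e^A\sigma e^A)^{1/\kappa}}.\tag{3.2}
$$

**Theorem 3.3.** *Let $f=f_\kappa$ with $0<\kappa\le1$.*

1. *For an admissible pair, $M(\mathfrak p,\sigma)$ is a closed autoparallel family with score space $\mathfrak p$. The map $A\mapsto\rho_A$ is a diffeomorphism $\mathfrak p/\mathbb R1\to M(\mathfrak p,\sigma)$.*
2. *Every autoparallel family is an open subset of $M(\mathfrak p,\sigma)$ for a unique normalized admissible pair.*
3. *Define $\eta:\mathcal S\to\mathfrak p^*$ by $\eta(\rho)(A)=\operatorname{tr}\rho A$. Then $\eta$ maps $M(\mathfrak p,\sigma)$ diffeomorphically onto $\eta(\mathcal S)$.*

The proof is given in Section 3.6. It shows that $M(\mathfrak p,\sigma)=G/\mathbb R_{>0}K$ as a $G$-space.

**Examples.**

1. If $\mathfrak p$ is commutative, then $\sigma$ is arbitrary. For $\kappa=1$ we get the families of [AN, Theorem 7.6].
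2. If $\mathfrak p$ consists of all real symmetric matrices and $\sigma=1$, we get the known family of all real states.
3. Let $L_1,L_2,L_3$ be the spin matrices of size $n$, and $\mathfrak p=\operatorname{span}(1,L_1,L_2)$. Then $\sigma$ is any positive function of $L_3$. We get a family of hyperbolic planes depending on $n-1$ parameters. For $n=2$ and $\kappa=1$ these are the surfaces of [NF].
4. Let $\mathfrak g_0=\mathfrak k\oplus\mathfrak p_0$ be a Cartan decomposition of a real semisimple Lie algebra without compact factors. Any faithful finite-dimensional complex representation has an inner product for which $\mathfrak p_0$ acts by Hermitian matrices. Let $\mathfrak c\ni1$ be a commutative space of Hermitian intertwiners, and $\sigma$ a positive matrix commuting with $\mathfrak k$. Then $(\mathfrak c\oplus\mathfrak p_0,\sigma)$ is admissible. By the proof of Lemma 3.1, all admissible pairs arise in this way, if we allow $\mathfrak g_0=0$.

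**Remark.** For $\kappa=0$ the map $\log\rho$ takes $\hat Y_A$ to the constant field $A$. So the autoparallel families are the open subsets of the Gibbs families $e^{B+A}/\operatorname{tr}e^{B+A}$, $A\in\mathfrak p$, with no condition on $B$ or $\mathfrak p$.

### 3.4. Classification of autoparallel foliations

Call a subspace $\mathfrak p\subset\mathcal H$ containing $1$ *integrable* if the distribution spanned by $Y_A$, $A\in\mathfrak p$, is integrable. By Proposition 1.3, this means that $T_\rho(A,B)\in\mathfrak p$ for all $\rho\in\mathcal P$ and $A,B\in\mathfrak p$.

**Theorem 3.4.** *For an arbitrary monotone metric, $\mathfrak p$ is integrable if and only if at least one of the following holds.*

1. *$\dim\mathfrak p\le2$ or $\mathfrak p=\mathcal H$.*
2. *$n=2$.*
3. *$f=f_0$.*
4. *$f=f_\kappa$ for some $\kappa$, and $\mathfrak p$ is commutative.*

The proof is given in Section 3.7. For the Bures metric, the integrability in case 2 is due to [NF].

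### 3.5. Proof of Theorem 3.2

**Part 1.** Let $A\in\mathfrak p$ and $\rho=e^A$. In an eigenbasis of $A$, the differential of $\exp$ at $A$ multiplies $B_{ij}$ by $(\lambda_i-\lambda_j)/x_{ij}$, read as $\lambda_i$ when $x_{ij}=0$. Hence
$$
d\exp_A(B)=J_\rho\,h(\operatorname{ad}A)B,\qquad h(x)=\frac1{x\varphi(x)} .
$$
The function $h$ is even and positive. So $h(\operatorname{ad}A)$ is invertible and is a real polynomial in $(\operatorname{ad}A)^2$. By (3.1) it maps $\mathfrak p$ onto $\mathfrak p$. Thus the tangent space of $e^{\mathfrak p}$ at $\rho$ is $J_\rho\mathfrak p$, as required.

**Part 2.** Let $\mathfrak p$ be the score space of an autoparallel family, and let $A,B\in\mathfrak p$. Let $\rho(t)$ be the curve of Corollary 1.4. We will compute a limit of $T_{\rho(t)}(A,B)$ as $t\to\infty$.

By Rellich's theorem [Ka, Chapter II, §6], an analytic curve of Hermitian matrices has analytic eigenvalues and an analytic orthonormal eigenbasis. So we can write
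$$
\rho(t)=U(t)\operatorname{diag}(e^{x_i(t)})\,U(t)^*,\qquad t\in\mathbb R,
$$
with $U$ unitary and $U,x_i$ analytic. Set $a(t)=U^*AU$.

**Lemma 3.5.** *Let $f$ be regular. The limits $\alpha_i=\lim_{t\to\infty}x_i(t)/t$ exist, and $a(t_s)\to\operatorname{diag}(\alpha_i)$ along some sequence $t_s\to\infty$.*

*Proof.* The $x_i$ move as repelling particles, and we use a scattering argument of the kind applied by Moser to the Toda lattice [Ms].

Put $C=U^*U'$. The equation $\rho'=J_\rho A$ reads
$$
x_i'=a_{ii},\qquad C_{ij}(\lambda_j-\lambda_i)=m_{ij}a_{ij}\quad(i\ne j).
$$
If $i\ne j$ and $x_i\equiv x_j$, then $a_{ij}\equiv0$. We omit such pairs from the sums below. The other pairs coincide only on a discrete set of times, and outside it $C_{ij}=-\varphi_{ij}a_{ij}$. Since $a'=[a,C]$, we get
$$
x_i''=2\sum_{j\ne i}\varphi_{ij}|a_{ij}|^2.\tag{3.3}
$$

Let $w(t)=\sum_{i<j}|x_i-x_j|$ and $\varepsilon_i=\sum_j\operatorname{sgn}(x_i-x_j)$. Outside the discrete set, $w'=\sum_i\varepsilon_ia_{ii}$, which is bounded. If $x_i>x_j$, then $\varepsilon_i-\varepsilon_j\ge2$ and $\varphi_{ij}>0$. So by (3.3)
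$$
w''=2\sum_{i<j}(\varepsilon_i-\varepsilon_j)\varphi_{ij}|a_{ij}|^2\ \ge\ 4\sum_{i<j}|\varphi_{ij}|\,|a_{ij}|^2 .
$$
At the exceptional times $w'$ can only jump upwards, because $w$ is a sum of absolute values of smooth functions. Therefore
$$
\int_0^\infty\sum_{i<j}|\varphi_{ij}|\,|a_{ij}|^2\,dt<\infty.\tag{3.4}
$$

By (3.3) and (3.4), each $x_i''$ is integrable. Hence $a_{ii}=x_i'$ has a limit $\alpha_i$, and $x_i/t\to\alpha_i$. Since $|\varphi|\ge f(0)>0$, (3.4) also shows that $\sum_{i<j}|a_{ij}|^2$ is integrable. So this sum tends to zero along a sequence. $\square$

Passing to a subsequence, assume that $U(t_s)\to U_\infty$. Then $U_\infty^*AU_\infty=\operatorname{diag}(\alpha_i)$. Let $b=U_\infty^*BU_\infty$. The functions $Z$ and $1/\varphi$ are bounded by Lemma 1.1. So (1.4) gives, at $t=t_s$,
$$
\big(U^*T_\rho(A,B)U\big)_{ij}=\frac{z(x_{ij})}{\varphi(x_{ij})}\,(\alpha_i-\alpha_j)\,b_{ij}+o(1).
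$$
If $\alpha_i\ne\alpha_j$, then $x_{ij}\to\pm\infty$ with the sign of $\alpha_i-\alpha_j$, and $z/\varphi\to\pm f(0)$. If $\alpha_i=\alpha_j$, the main term is zero. In both cases the limit is $f(0)\,|\alpha_i-\alpha_j|\,b_{ij}$. In other words,
$$
T_{\rho(t_s)}(A,B)\to f(0)\,|\operatorname{ad}A|\,B .
$$
By Corollary 1.4 the limit lies in $\mathfrak p$. Thus the operator $|\operatorname{ad}A|$ preserves $\mathfrak p$. So does its square $(\operatorname{ad}A)^2$, which is condition (3.1).

**Part 3.** Let $M$ contain $1/n$ and have score space $\mathfrak p$. The integral curve of $\hat Y_A$ through $1/n$ is $e^{tA}/n$. By Corollary 1.4 and (1.4),
$$
(z/\varphi)(t\operatorname{ad}A)\,[A,B]\in\mathfrak p,\qquad A,B\in\mathfrak p,\quad t\in\mathbb R .
$$
The function $z/\varphi$ is odd and analytic. It is not identically zero, by Lemma 1.2. Taking a nonzero Taylor coefficient, we find that $(\operatorname{ad}A)^{2j}$ preserves $\mathfrak p$ for some $j\ge1$. The operator $(\operatorname{ad}A)^2$ is diagonalizable with nonnegative eigenvalues, so it is a polynomial in its $j$-th power. Hence $\mathfrak p$ satisfies (3.1).

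Every point of $M$ can be reached from $1/n$ by a chain of integral curves of the fields $Y_A$, $A\in\mathfrak p$. By part 1 these fields are tangent to the closed submanifold $E(\mathfrak p)$. So $M\subset E(\mathfrak p)$, and the dimensions are equal. $\square$

### 3.6. Proof of Theorem 3.3

The differential of the diffeomorphism $\rho\mapsto\omega=\rho^\kappa$ of $\mathcal P$ multiplies the $(i,j)$ entry by the divided difference $(\lambda_i^\kappa-\lambda_j^\kappa)/(\lambda_i-\lambda_j)$. By (1.1), it takes $\hat Y_A$ to the field $\frac\kappa2(A\omega+\omega A)$.

Write $X\cdot\omega=X\omega+\omega X^*$ for the infinitesimal action. For a connected submanifold $M\subset\mathcal S$, put $\hat M=\{c\rho^\kappa:\rho\in M,\ c>0\}$. Then $M$ is autoparallel with score space $\mathfrak p$ if and only if
$$
T_\omega\hat M=\mathfrak p\cdot\omega\quad\text{for all }\omega\in\hat M.\tag{3.5}
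$$
For every $\omega\in\mathcal P$ the map $A\mapsto A\cdot\omega$ is injective on $\mathcal H$. Hence $\dim\mathfrak p\cdot\omega=\dim\mathfrak p$.

**Part 1.** The group $K$ fixes $\sigma$. Suppose that $e^Ak$ fixes $\sigma$, where $A\in\mathfrak p$ and $k\in K$. Then all integer powers of $e^A$ lie in the compact stabilizer of $\sigma$, so $A=0$. Thus the stabilizer is $K$.

By Lemma 3.1, the map $A\mapsto e^A\sigma e^A$ is a diffeomorphism of $\mathfrak p$ onto the closed orbit $G\cdot\sigma$. The tangent space of this orbit at any point $\omega$ contains $\mathfrak p\cdot\omega$ and has the same dimension. So (3.5) holds. Adding a scalar to $A$ rescales $e^A\sigma e^A$, and part 1 follows.

**Part 2.** Let $M$ be autoparallel with score space $\mathfrak p$. Since $f_\kappa$ is regular, $\mathfrak p$ is a Lie triple system by Theorem 3.2.

The flows of the fields $A\cdot\omega$, $A\in\mathfrak p$, belong to $G$. So the connected manifold $\hat M$ lies in one orbit $\mathcal O$ of $G$. The brackets of these fields are $\pm[A,B]\cdot\omega$, and they are tangent to $\hat M$. Hence $\mathfrak g\cdot\omega=\mathfrak p\cdot\omega$ for $\omega\in\hat M$. It follows that $\dim\mathcal O=\dim\mathfrak p$ and that $\hat M$ is open in $\mathcal O$. Comparing dimensions again, we get
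$$
\mathfrak g\cdot\omega=\mathfrak p\cdot\omega\quad\text{for all }\omega\in\mathcal O.\tag{3.6}
$$

We find $\sigma$ by minimizing a function on the orbit, in the manner of Kempf and Ness [KN]. The function
$$
\Phi(\omega)=\operatorname{tr}\omega-\log\det\omega
$$
has compact sublevel sets in $\mathcal P$, and $\mathcal O$ is closed. So $\Phi$ attains its minimum on $\mathcal O$ at some point $\sigma$. The derivative of $\Phi$ along $A\cdot\omega$ is $2(\operatorname{tr}\omega A-\operatorname{tr}A)$. Therefore
$$
\operatorname{tr}\sigma A=\operatorname{tr}A,\qquad A\in\mathfrak p.\tag{3.7}
$$

Let $C\in\mathfrak k$. By (3.6), $[C,\sigma]=A\sigma+\sigma A$ for some $A\in\mathfrak p$. Multiply by $A$ and take the trace. Since $[A,C]\in\mathfrak p$, (3.7) gives
$$
2\operatorname{tr}(\sigma A^2)=\operatorname{tr}(A[C,\sigma])=\operatorname{tr}(\sigma[A,C])=\operatorname{tr}[A,C]=0 .
$$
Hence $A=0$ and $[C,\sigma]=0$. So $(\mathfrak p,\sigma)$ is a normalized admissible pair, and $M$ is open in $M(\mathfrak p,\sigma)$.

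It remains to prove uniqueness. The space $\mathfrak p$ is determined by $M$. If $(\mathfrak p,\sigma')$ is another such pair, then $G\cdot\sigma'$ meets $\mathcal O$. So $\sigma'=e^A\sigma e^A$ with $A\in\mathfrak p$. The function
$$
\Phi(e^{tA}\sigma e^{tA})=\operatorname{tr}(\sigma e^{2tA})-2t\operatorname{tr}A-\log\det\sigma
$$
has critical points at $t=0$ and $t=1$, by the two normalizations. It is strictly convex unless $A=0$. Hence $\sigma'=\sigma$.

**Part 3.** Write $M=M(\mathfrak p,\sigma)$. The set $\eta(\mathcal S)$ is convex and open in the affine space $\{\ell\in\mathfrak p^*:\ell(1)=1\}$. For nonscalar $A\in\mathfrak p$ we have $d\eta(Y_A)(A)=\langle Y_A,Y_A\rangle>0$. So $\eta|_M$ is a local diffeomorphism. It suffices to show that $\eta:M\to\eta(\mathcal S)$ is proper, since it is then a connected covering of a convex set.

Consider a sequence in $M$ that leaves every compact set. After passing to a subsequence, it has the form $\rho_s=\rho_{t_sA_s}$, where $t_s\to\infty$, the $A_s\in\mathfrak p$ are traceless of norm one, and $A_s\to A$. Let $\mu_s$ and $\mu$ be the largest eigenvalues of $A_s$ and $A$. Put $\omega_s=\rho_s^\kappa/\operatorname{tr}\rho_s^\kappa$.

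Bounding $\sigma$ above and below by scalars gives $\omega_s\le c\,e^{2t_sA_s}/\operatorname{tr}e^{2t_sA_s}$, with $c$ independent of $s$. Hence
$$
0\le\operatorname{tr}\omega_s(\mu_s-A_s)\le cn\max_{y\ge0}ye^{-2t_sy}\longrightarrow0 .
$$
So every limit point of $\omega_s$ is supported in the top eigenspace of $A$. The same then holds for $\rho_s$, and $\operatorname{tr}\rho_sA\to\mu$. But $\operatorname{tr}\rho A<\mu$ for all $\rho\in\mathcal S$. Thus $\eta(\rho_s)$ has no limit point in $\eta(\mathcal S)$. $\square$

### 3.7. Proof of Theorem 3.4

In case 1 there is nothing to prove. In cases 3 and 4 the fields commute, by (2.1).

In case 2 we may assume that $\dim\mathfrak p=3$. Then $\mathfrak p=D^\perp$ for a traceless matrix $D\ne0$, and $[\mathfrak p,\mathfrak p]\subset i\mathbb RD$. By (1.4), $T_\rho(A,B)$ is a multiple of $[\rho,[A,B]]$. This matrix is orthogonal to $D$, so $\mathfrak p$ is integrable.

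Now let $\mathfrak p$ be integrable, with $n\ge3$, $f\ne f_0$, $\dim\mathfrak p\ge3$ and $\mathfrak p\ne\mathcal H$. The next two lemmas show that we are in case 4.

**Lemma 3.6.** *The space $\mathfrak p$ is commutative.*

*Proof.* By Lemma 1.2 we can choose $x\ne0$ with $z(x)\ne0$. Let $Q$ be an orthogonal projection and $\rho=e^{xQ}$. By (1.4) and Lemma 1.1,
$$
T_\rho(A,B)=\frac{z(x)}{\varphi(x)}\,[Q,[A,B]] .
$$
So for $A,B\in\mathfrak p$ and $D\in\mathfrak p^\perp$ we have $\operatorname{tr}\big(Q[[A,B],D]\big)=0$. Projections span $\mathcal H$, and therefore
$$
\mathfrak p^\perp\text{ commutes with }[\mathfrak p,\mathfrak p].\tag{3.8}
$$

Suppose that $C=[A,B]\ne0$ for some $A,B\in\mathfrak p$. Being traceless, $C$ has at least two eigenspaces. By (3.8) they are preserved by $\mathfrak p^\perp$.

Let $v,w$ be unit vectors in different eigenspaces. The matrices $vw^*+wv^*$ and $ivw^*-iwv^*$ are orthogonal to $\mathfrak p^\perp$, so they lie in $\mathfrak p$. Their commutator is $-2i(vv^*-ww^*)$. By (3.8), $v$ is an eigenvector of every $D\in\mathfrak p^\perp$.

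Thus $\mathfrak p^\perp$ is diagonal in an orthonormal eigenbasis of $C$. In this basis $E_{ij}+E_{ji}\in\mathfrak p$ for all $i\ne j$. Since $n\ge3$, there is an index $k\ne i,j$, and
$$
[E_{ik}+E_{ki},\,E_{kj}+E_{jk}]=E_{ij}-E_{ji}.
$$
By (3.8), every $D\in\mathfrak p^\perp$ is scalar. It is also orthogonal to $1$, so $D=0$. This contradicts $\mathfrak p\ne\mathcal H$. $\square$

**Lemma 3.7.** *The function $z$ is constant.*

*Proof.* By Lemma 3.6 we may assume that $\mathfrak p$ consists of diagonal matrices. Choose $A=\operatorname{diag}(a_i)$ and $B=\operatorname{diag}(b_i)$ in $\mathfrak p$ with $1,A,B$ independent. The points $(a_i,b_i)$ are not collinear. So after renumbering
$$
\delta=(a_1-a_2)(b_2-b_3)-(b_1-b_2)(a_2-a_3)\ne0 .
$$

Let $x_1,\dots,x_n$ be distinct. Put $C=E_{12}-E_{21}+E_{23}-E_{32}$ and $\rho_t=e^{tC}\operatorname{diag}(e^{x_i})e^{-tC}$. The matrix $T_{\rho_t}(A,B)$ lies in $\mathfrak p$, so it is diagonal in the standard basis. It also has zero diagonal in the eigenbasis of $\rho_t$. For small $t$, the map sending a diagonal matrix $D$ to the diagonal part of $e^{-tC}De^{tC}$ is invertible. Hence $T_{\rho_t}(A,B)=0$ for small $t$.

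Let $\tilde A=e^{-tC}Ae^{tC}$ and $\tilde B=e^{-tC}Be^{tC}$. In the $(1,3)$ entry of $Z_{\rho_t}(A,B)$ in (1.4), only $k=1,2,3$ contribute. Subtracting $z(x_{13})[\tilde A,\tilde B]_{13}=0$ removes the terms $k=1$ and $k=3$. We are left with
$$
\big(Z(x_1,x_2,x_3)-z(x_{13})\big)\,\big(\tilde A_{12}\tilde B_{23}-\tilde B_{12}\tilde A_{23}\big)=0 .
$$
The second factor equals $\delta t^2+O(t^3)$. So $Z(x_1,x_2,x_3)=z(x_{13})$ for all distinct $x_1,x_2,x_3$. As $Z$ is symmetric, $z(x_{13})=z(x_{12})$, and $z$ is constant. $\square$

By Lemma 1.2, $f=f_\kappa$. This completes the proof of Theorem 3.4.

## 4. Applications

### 4.1. Models with efficient estimators

In this section we use the Bures metric. Let $M\subset\mathcal S$ be a connected submanifold with coordinates $\xi^1,\dots,\xi^d$.

An *unbiased estimator* of $\xi^i$ is a positive operator valued measure on $\mathbb R$, with finite second moment, whose mean in each state $\rho\in M$ is $\xi^i(\rho)$. Helstrom's bound says that its variance is at least $|\operatorname{grad}_M\xi^i|^2$. This number is the $i$-th diagonal entry of the inverse Fisher matrix. The estimator is *efficient* if equality holds at every point of $M$.

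**Theorem 4.1.** *Each $\xi^i$ has an efficient estimator if and only if there is an admissible pair $(\mathfrak p,\sigma)$ and a basis $1,A^1,\dots,A^d$ of $\mathfrak p$ such that $M$ is an open subset of the family (2) and $\xi^i=\operatorname{tr}\rho A^i$.*

*Proof.* The reduction to autoparallel families is due to [NF]. We recall the argument.

Let $A$ be the first moment of an unbiased estimator of $\xi^i$. Then $\xi^i=\operatorname{tr}\rho A$ on $M$. So $\operatorname{grad}_M\xi^i$ is the orthogonal projection of $Y_A$ to $TM$. The second moment of the estimator is at least $A^2$. Hence its variance $V$ satisfies
$$
V\ \ge\ \operatorname{tr}\rho A^2-(\operatorname{tr}\rho A)^2=|Y_A|^2\ \ge\ |\operatorname{grad}_M\xi^i|^2 .
$$
The first inequality is an equality for the spectral measure of $A$. The second is an equality exactly when $Y_A$ is tangent to $M$.

Thus efficient estimators exist if and only if $\xi^i=\operatorname{tr}\rho A^i$ for matrices $A^i$ whose fields $Y_{A^i}$ are tangent to $M$. These fields are then the gradients of the coordinates, so they form a frame of $TM$. This says that $M$ is autoparallel and that $1,A^1,\dots,A^d$ is a basis of its score space. It remains to apply Theorem 3.3 with $\kappa=1$. $\square$

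### 4.2. Gradient descent for matrix factorization

Let $A_1,\dots,A_d$ be real symmetric matrices, and $\mathcal A$ their span. We do not assume that $1\in\mathcal A$. The numbers $\operatorname{tr}A_iX$ are called the *measurements* of a real symmetric matrix $X$.

Consider the gradient flow, in a real $n\times n$ matrix $U$, of a smooth function of the measurements of $X=UU^{T}$. If $U(0)=\sqrt\alpha\,1$, then
$$
X'=A(t)X+XA(t),\qquad A(t)\in\mathcal A,\qquad X(0)=\alpha1.\tag{4.1}
$$
Let $R_\alpha$ be the set of all values of solutions of (4.1), for all piecewise continuous $A(t)$.

Gunasekar, Woodworth, Bhojanapalli, Neyshabur and Srebro [GWBNS] showed that for commuting $A_i$ this flow selects, as $\alpha\to0$, a solution of minimal nuclear norm; see also [ACHL]. They conjectured the same for arbitrary $A_i$, which is false [LLL]. Commutativity is also the hypothesis under which the flow is identified with mirror descent in [LWLA].

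**Theorem 4.2.**

1. *Points of $R_\alpha$ are determined by their measurements if and only if $\mathcal A$ is a Lie triple system. In this case $R_\alpha=\alpha e^{\mathcal A}$.*
2. *Let $\mathcal A$ be a Lie triple system, $y\in\mathbb R^d$, and $\alpha_s\to0$. Suppose that $X_s\in\overline{R_{\alpha_s}}$ has measurements $y$ and that $X_s\to X_\infty$. Then $X_\infty$ has minimal nuclear norm among positive semidefinite matrices with measurements $y$.*

For example, the theorem applies to the space of matrices $A\otimes1+1\otimes B$, which measure the two partial traces.

*Proof.* Let $\mathfrak p$ be the smallest Lie triple system containing $\mathcal A$. Then $\mathcal A$ generates the Lie algebra $\mathfrak g=[\mathfrak p,\mathfrak p]\oplus\mathfrak p$, so the matrices $e^{A}$, $A\in\mathcal A$, generate $G$. By Lemma 3.1,
$$
R_\alpha=G\cdot\alpha1=\alpha e^{\mathfrak p}.
$$
If the measurements are injective on this manifold, then $\dim\mathfrak p\le\dim\mathcal A$ by invariance of domain. So $\mathfrak p=\mathcal A$.

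Conversely, let $\mathfrak p=\mathcal A$. The measurements of $\alpha e^B$ determine the differential at $B$ of the strictly convex function $\alpha\operatorname{tr}e^B$ on $\mathfrak p$. Hence they determine $B$. This proves part 1.

For part 2, let $\Pi$ be the orthogonal projection onto $\mathfrak p=\mathcal A$. The nuclear norm of a positive semidefinite matrix is its trace. On the cone $\Gamma=\{\Pi X:X\ge0\}$ define
$$
v(Y)=\min\{\operatorname{tr}X:\ X\ge0,\ \Pi X=Y\}.
$$
We first show that $v$ is continuous on $\Gamma$.

Let $\mathfrak a\subset\mathfrak p$ be a maximal commutative subspace. An element of $\mathfrak p$ is orthogonal to $[\mathfrak k,\mathfrak a]$ exactly when it commutes with $\mathfrak a$. So $\mathfrak p=\mathfrak a\oplus[\mathfrak k,\mathfrak a]$ is an orthogonal decomposition. Let $Q_j$ be the projections onto the joint eigenspaces of $\mathfrak a$. They are orthogonal to $[\mathfrak k,\mathfrak a]$, so $\Pi Q_j\in\mathfrak a$.

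If $X\ge0$ and $\Pi X\in\mathfrak a$, then the matrix $\sum_j(\operatorname{tr}XQ_j)\,Q_j/\operatorname{tr}Q_j$ has the same trace and the same projection as $X$. Hence $\Gamma\cap\mathfrak a$ is the polyhedral cone generated by the $\Pi Q_j$. On this cone $v$ is the value of a linear program, so it is continuous there. Now $\Gamma$ and $v$ are invariant under the compact group $K$, and every $K$-orbit meets $\mathfrak a$. Therefore $v$ is continuous on $\Gamma$.

We finish with the duality argument of [GWBNS]. Let $X=\alpha e^B\in R_\alpha$ have eigenvalues $\lambda_i$, and let $X^\circ$ attain $v(\Pi X)$. Since $B\in\mathfrak p$, we have $\operatorname{tr}BX=\operatorname{tr}BX^\circ$. Bounding $B$ by its largest eigenvalue gives
$$
\sum_i\lambda_i\log(\lambda_i/\alpha)\ \le\ \log^+(\lambda_{\max}/\alpha)\,v(\Pi X).\tag{4.2}
$$
Both sides are continuous for $X\ge0$, so (4.2) holds on $\overline{R_\alpha}$. Apply it to $X_s$, divide by $\log(1/\alpha_s)$, and let $s\to\infty$. We obtain $\operatorname{tr}X_\infty\le v(\Pi X_\infty)$. $\square$

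## Appendix: Open problems

The classification of individual autoparallel families is complete for the metrics $f_\kappa$. For the other monotone metrics, Theorems 3.2 and 3.4 leave two questions.

**Problem 1.** For a regular $f$ outside the family $f_\kappa$, find the autoparallel families with a given Lie triple system as score space that do not extend through the state $1/n$.

**Problem 2.** Let $f(0)=0$ and $f\ne f_0$. Is the score space of every autoparallel family a Lie triple system?
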